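\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\reg}{reg}
\newcommand{\rH}{{\rm H}}
\newcommand{\mm}{{\mathfrak m}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\PP}{{\mathbb P}}

\title[Residual Intersections via the Grassmannian]
{Residual Intersections of $2\times n$ Determinantal Ideals
via the Grassmannian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Eisenbud and Ulrich computed the depths and canonical modules of the residual
intersections of the ideal $I$ of maximal minors of a generic $2\times n$
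matrix, and the depths of the powers of $I$ on them. We give a short proof of
their theorems, based on a $\PP^3$-bundle over a linear section of the
Grassmannian. The proof also yields the regularity formula that they
conjectured.
\end{abstract}

\maketitle

\section*{Introduction}

Let $J\subset I$ be ideals in a polynomial ring $S$, with $J$ generated by $i$
elements. One calls $K=J:I$ an \emph{$i$-residual intersection} of $I$ when
$\codim K\geq i$, and one calls it \emph{geometric} when also
$\codim(I+K)>i$. From the work of Artin and Nagata \cite{AN} through that of
Huneke \cite{H} and Ulrich \cite{U}, a central aim has been to find conditions
on $I$ that make $R=S/K$ Cohen-Macaulay, with a power of $IR$ as its canonical
module.

The $2\times2$ minors of a generic $2\times n$ matrix, $n\geq4$, do not satisfy
these conditions. Eisenbud and Ulrich \cite[Theorems 1.1 and 1.2]{EU}
nevertheless determined the depth of $(IR)^j$ for all $j\geq-1$, and showed
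that the expected canonical module and duality persist. Their proof is an
induction on $i$ that carries five auxiliary assertions along, followed by a
separate analysis of five regions of the $(i,j)$-plane. It draws on the theory
of residually $S_2$ ideals \cite{CEU}, approximation complexes, the map to the
canonical module from \cite{EU1}, the resolutions and Ext modules of the powers
of $I$ \cite{ABW,RWW}, and an identity of Betti numbers proved by Raicu.

Here we prove both theorems without induction and without those results. The
blowup of $\PP^{2n-1}$ along $I$ is a $\PP^3$-bundle over a Grassmannian $G$,
and the quadrics of $I$ are the linear forms on $G$. So $J$ defines a linear
section $Y\subset G$. Up to finite length, $(IR)^j$ turns out to be the module
of twisted sections of a line bundle on the part $P$ of the bundle that lies
over $Y$. The canonical module then comes from adjunction, and the duality is
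Serre duality on $P$. One application of Bott's theorem to a Koszul complex
(Lemma~\ref{koszul}) gives all the vanishing we need. The two depths that
recur in the answer are also explained: $4$ is the rank of the vector bundle
defining $P$, and $\dim R-3$ is $\dim Y+1$.

The argument gives slightly more than \cite{EU}. It proves the conjecture made
there on the regularity of $R$, it covers the case $n=4$ of the Buchsbaum
property, and it shows that the residual intersections in question are
automatically geometric.

The method is the geometric technique of Kempf, Lascoux and Weyman \cite{W}.
The closest earlier use is by Raicu, Weyman and Witt \cite[Sections 3 and
4]{RWW}, who treat the powers of $I$ itself, our case $i=0$. The bundle, the
use of duality on it, and the splitting of the inclusions between consecutive
powers all appear in their paper. For $\dim Y=0$, Eisenbud, Huneke and Ulrich
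\cite[Theorem 3.4]{EHU} described the components of a general $R$ by the points
of $Y$. Passing to the blowup to study a residual intersection is also an old
idea; see \cite[Section 9.2]{F} and \cite{CU}, and see \cite{Ha} for related
Koszul spectral sequences. What we add is that the cohomology survives
restriction to every $Y$, singular or not, in a form that identifies the
modules $(IR)^j$ exactly.

\section{Local Cohomology of Residual Intersections}

We fix the following notation. Let $k$ be a field of characteristic $0$, let
$X=(x_{r,s})$ be a $2\times n$ matrix of variables with $n\geq4$, and let
$S=k[X]$, with homogeneous maximal ideal $\mm$. The ideal $I=I_2(X)$ has
codimension $g=n-1$ and analytic spread $\ell=2n-3$. Choose any quadrics
$a_1,\dots,a_\ell\in I$ that generate a reduction of $I$. For a fixed $i$ with
$0\leq i\leq\ell-1$ put
$$
J_i=(a_1,\dots,a_i),\qquad K_i=J_i:I,\qquad R=R_i=S/K_i .
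$$
Write $M_j=(IR)^j$, where $M_0=R$ and $M_{-m}=R:_{{\rm Quot}(R)}(IR)^m$ for
$m>0$. We abbreviate
$$
d=2n-i,\qquad e=d-4=\ell-1-i,\qquad c=i-g+1=i-n+2 .
$$
The graded $k$-dual is denoted by $-^\vee$, and the canonical module of $R$ is
$\omega_R=\rH_\mm^{\dim R}(R)^\vee$.

\begin{theorem}\label{ring}
The ideal $K_i$ is a geometric $i$-residual intersection of $I$, and
$\dim R=d$. Moreover:
\begin{enumerate}[$($a$)$]
\item $R$ is Cohen-Macaulay away from $\mm$, and is Cohen-Macaulay if
$i\leq g$. If $i\geq g+1$, then $\rH^p_\mm(R)\neq0$ exactly for $p=d-3$ and
$p=d$. If $i=g+1$, then $R$ is Buchsbaum.
\item For $g+1\leq i\leq\ell-2$, the ideal $IR$ is unmixed of codimension $1$,
and both $R/IR$ and $(IR)^{-1}/R$ have depth at least $\depth R$.
\item $\omega_R\cong M_c(2c-4)$. Here $M_c=R$ if $i\leq g-1$.
\item $\reg R$ equals $i$ for $i\leq g-1$, equals $i-2$ for $i=g$, and equals
$i-3$ for all $i\geq g+1$.
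\end{enumerate}
\end{theorem}

\begin{theorem}\label{powers}
Let $j\geq-1$.
\begin{enumerate}[$($a$)$]
\item If $j>0$, then $M_j\cong I^j/J_iI^{j-1}$.
\item If $j\leq c+1$, then $M_j$ is Cohen-Macaulay away from $\mm$.
\item If $j\leq1$, then $\rH^p_\mm(M_j)=0$ unless $p=\depth M_j$ or $p=d$.
\item Suppose that $j\leq c+1$, and that $i\leq\ell-2$ or $j\geq i-g$. Then
$M_j$ satisfies $S_2$, multiplication induces an isomorphism
$$
M_j(2c-4)\cong\Hom_R(M_{c-j},\omega_R),
$$
and for $2\leq p\leq d-1$ we have
$$
\rH^p_\mm(M_j)(2c-4)\cong\rH^{d+1-p}_\mm(M_{c-j})^\vee .
$$
\item The depths are given by
$$
\depth M_j=\begin{cases}
d&\text{if $j\leq0$ and $i\leq g+j$,}\\
d-3&\text{if $j\leq\min\{1,\,i-g-1\}$,}\\
n+2&\text{if $j=1$ and $i\leq g-1$,}\\
d&\text{if $j=1$ and $g\leq i\leq g+1$,}\\
\min\{d-3,\,4\}&\text{if $2\leq j\leq i-g-1$,}\\
4&\text{if $j\geq\max\{2,\,i-g\}$.}
\end{cases}
$$
\end{enumerate}
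\end{theorem}

\noindent{\bf Remark:} In the arXiv version of \cite{EU} the first line of the
table has $i\leq g$ in place of $i\leq g+j$, so that it conflicts with the
second line at $(i,j)=(g,-1)$. The correct value there is $d-3$, which is also
the value obtained in the proof in \cite{EU}.
\medskip

Let $W=k^2$ and $V=k^n$, so that $S=\Sym(W\otimes V)$. Let $G$ be the
Grassmannian of rank $2$ quotients of $V$, let $Q$ be its universal quotient
bundle, and set $L=\det Q$. Thus $\dim G=2n-4$ and $\omega_G=L^{-n}$. A
\emph{weight} is a pair of integers $\lambda=(\lambda_1,\lambda_2)$ with
$\lambda_1\geq\lambda_2$. We write $S_\lambda$ for the Schur functor, so that
$S_\lambda Q=\Sym^{\lambda_1-\lambda_2}Q\otimes L^{\lambda_2}$.

Besides Serre duality and local duality, we use four classical facts.

\begin{itemize}
\item \emph{Cauchy's formula} \cite[Corollary 2.3.3]{W}. For a vector space or
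vector bundle $F$ one has
$\Sym(W\otimes F)=\bigoplus_{\lambda_2\geq0}S_\lambda W\otimes S_\lambda F$.

\item \emph{Bott's theorem} \cite[Corollary 4.1.9]{W}, applied to the sequence
$(\lambda_1+n-1,\lambda_2+n-2,n-3,\dots,0)$. If $\lambda_2\geq0$, the natural
map $S_\lambda V\to\rH^0(G,S_\lambda Q)$ is an isomorphism. If $r>0$ and
$\rH^r(G,S_\lambda Q)\neq0$, then either
\begin{equation}\label{bott}
r=n-2,\ \ \lambda_1\geq-1,\ \ \lambda_2\leq1-n;
\qquad\text{or}\qquad r=2n-4,\ \ \lambda_1\leq-n .
\end{equation}

\item The ring $S/I$ is Cohen-Macaulay of dimension $n+1$
\cite[Section 2]{BV}.

\item A local ring is Buchsbaum if it has only one nonzero local cohomology
module below its dimension and the maximal ideal annihilates that module
\cite[Chapter I, Proposition 2.12]{SV}.
\end{itemize}

\subsection*{The projective bundle}
Where $Q$ is trivial, the sheaf $\Sym(W\otimes Q)$ is a polynomial ring
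$\cO_G[X']$ in the entries of a $2\times2$ matrix $X'$. The natural map from
$S$ sends $X$ to $X'B$, where $B$ is the $2\times n$ matrix of $V\to Q$. Put
$\delta=\det X'$. A quadric $a\in I$ maps to $\delta\bar a$, where
$\bar a\in\rH^0(G,L)$ is the corresponding linear form in the Pl\"ucker
coordinates. In particular $I\cO_G[X']=(\delta)$.

For some $m$ we have $I^{m+1}=(a_1,\dots,a_\ell)I^m$. Cancelling
$\delta^{m+1}$ shows that $\bar a_1,\dots,\bar a_\ell$ have no common zero.
Since $\ell=\dim G+1$ and $L$ is ample, the zero scheme $Y\subset G$ of
$\bar a_1,\dots,\bar a_i$ is a nonempty complete intersection of dimension $e$,
and $\bar a_{i+1}$ is a nonzerodivisor on $\cO_Y$. By adjunction
$\omega_Y=L^{c-2}|_Y$.

Let $P=\Proj\Sym(W\otimes Q|_Y)$, with its projections $\rho\colon P\to Y$ and
$\pi\colon P\to\Proj S$. It is a local complete intersection of pure dimension
$d-1$. Both $\delta$ and $\bar a_{i+1}$ are nonzerodivisors on $\cO_Y[X']$.
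Hence $a:=a_{i+1}$ is a nonzerodivisor on $\cO_P$, and $\cI:=I\cO_P$ is an
invertible ideal, isomorphic to $(\rho^*L)(-2)$. As $\det(W\otimes Q)=L^2$, we
get
$$
\omega_P=\rho^*(\omega_Y\otimes L^2)(-4)=\cI^c(2c-4).
$$
Write $\rH^q_*(\cI^j)=\bigoplus_t\rH^q(P,\cI^j(t))$. Serre duality gives
isomorphisms of graded $S$-modules
\begin{equation}\label{serre}
\rH^q_*(\cI^j)(2c-4)\cong\rH^{d-1-q}_*(\cI^{c-j})^\vee
\qquad\text{for all }j,q.
\end{equation}

Multiplication by $\delta$ adds $(1,1)$ to the weights in Cauchy's formula.
So for every integer $j$,
$$
\bigoplus_t\rho_*\cI^j(t)=\delta^j\Sym(W\otimes Q|_Y)
=\bigoplus_{\lambda_2\geq j}S_\lambda W\otimes S_\lambda Q|_Y,
$$
where the $\lambda$-summand has degree $\lambda_1+\lambda_2$. The higher direct
images of $\cI^j(t)$ under $\rho$ vanish for $t\geq2j-3$. Therefore the part of
$\rH^q_*(\cI^j)$ in degrees $\geq2j-3$ is
$$
A^q_j:=\bigoplus_{\lambda_2\geq j}S_\lambda W\otimes\rH^q(Y,S_\lambda Q),
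$$
and $\cI^{j+1}\subset\cI^j$ induces the inclusion of summands
$A^q_{j+1}\subset A^q_j$. The part in degrees $\leq2j-4$ is dual, by
\eqref{serre}, to the part of $\rH^{d-1-q}_*(\cI^{c-j})$ in degrees
$\geq2(c-j)$. Thus, as graded vector spaces,
\begin{equation}\label{split}
\rH^q_*(\cI^j)\cong A^q_j\oplus\big(A^{d-1-q}_{c-j}\big)^\vee(4-2c).
\end{equation}
Since $\dim Y=d-4$, the second summand is zero for $q<3$. In particular
$N_j:=\rH^0_*(\cI^j)=A^0_j$.

The following lemma is proved at the end of the section.

\begin{lemma}\label{koszul}
Let $\lambda$ be a weight with $\lambda_2\geq-1$. If $\lambda_2\geq0$, let
$\phi_\lambda\colon S_\lambda V\to\rH^0(Y,S_\lambda Q)$ be the restriction map.
\begin{enumerate}[$($a$)$]
\item For $q>0$ we have $\rH^q(Y,S_\lambda Q)=0$ unless $q=e$ and
$\lambda_1\leq c-2$.
\item If $\lambda_2\geq0$, then $\phi_\lambda$ is surjective unless $e=0$ and
$\lambda_1\leq c-2$.
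\item If $\lambda_2\geq1$, then
$\ker\phi_\lambda=\sum_{s\leq i}\bar a_s\,\rH^0(G,S_{\lambda-(1,1)}Q)$.
\item If $e=0$, so that $c-2=n-4\geq0$, then $\phi_{(c-2,c-2)}$ is not
surjective.
\end{enumerate}
\end{lemma}

\begin{proposition}\label{compare}
\
\begin{enumerate}[$($a$)$]
\item The element $a$ is a nonzerodivisor on $R$, and
$K_i\cap I^j=J_iI^{j-1}$ for $j>0$. For every integer $j$ we have
$M_j\subset N_j$, with equality if $e>0$.
\item For $j\geq-1$, set $T_j=A^e_j$ if $e>0$, and $T_j=N_j/M_j$ if $e=0$. Then
$T_j$ has finite length, and $T_j\neq0$ if and only if $j\leq c-2$. If
$c\geq2$, the highest nonzero degree of $T_0$ is $2c-4$.
\item For $j\geq-1$ we have $\rH^0_\mm(M_j)=0$, $\rH^1_\mm(M_j)=N_j/M_j$, and
$\rH^p_\mm(M_j)=\rH^{p-1}_*(\cI^j)$ for $p\geq2$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) We first recall why, for $j\geq0$,
\begin{equation}\label{dep}
I^j=\bigoplus_{\lambda_2\geq j}S_\lambda W\otimes S_\lambda V
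\end{equation}
(see \cite{DEP}). The right side is $N_j$ for $Y=G$, so it contains $I^j$.
Conversely, the $\lambda$-summand is an irreducible representation of
${\rm GL}(W)\times{\rm GL}(V)$, and its highest weight vector
$x_{1,1}^{\lambda_1-\lambda_2}(x_{1,1}x_{2,2}-x_{1,2}x_{2,1})^{\lambda_2}$ lies
in $I^{\lambda_2}$.

The natural ring map $\phi\colon S\to N_0$ is the direct sum of the maps
$1\otimes\phi_\lambda$, and it kills $J_i$. Lemma~\ref{koszul}(c) and
\eqref{dep} give
$$
\ker\phi\cap I^j=J_iI^{j-1}\qquad\text{for }j>0.
$$
The case $j=1$ yields $I\ker\phi\subset J_i$, so $\ker\phi\subset K_i$.
Conversely $aK_i\subset J_i\subset\ker\phi$, and $a$ is a nonzerodivisor on
$N_0$. Hence $K_i=\ker\phi$ and $R\subset N_0$. For $j\geq0$ it follows that
$M_j=\phi(I^j)\subset N_j$ and
\begin{equation}\label{coker}
N_j/M_j=\bigoplus_{\lambda_2\geq j}S_\lambda W\otimes{\rm coker}\,\phi_\lambda .
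\end{equation}
By Lemma~\ref{koszul}(b), this is zero if $e>0$.

For negative exponents we work in $N_0[a^{-1}]$. There $M_{-m}=R:I^m$, and
$N_{-m}=N_0:I^m$ because $I^m$ generates $\cI^m$. So $M_{-m}\subset N_{-m}$,
with equality when $R=N_0$, and in particular when $e>0$.

(b) Suppose first that $e>0$ or $j\geq0$. Then $T_j$ is a sum over the weights
with $\lambda_2\geq j$, by definition or by \eqref{coker}. By
Lemma~\ref{koszul}(a),(b), only the finitely many weights with
$j\leq\lambda_2\leq\lambda_1\leq c-2$ can contribute. If there are any such
weights, then $(c-2,c-2)$ is one of them, and it does contribute: for $e>0$
because $\rH^e(Y,\omega_Y)\neq0$, and for $e=0$ by Lemma~\ref{koszul}(d). This
proves the assertions in these cases.

Now let $e=0$ and $j=-1$. Since $\bar a$ has no zero on $Y$, the element $a$
generates $\cI$, and $N_{-1}=a^{-1}N_0$. We have just seen that $N_0/R$ is
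nonzero and of finite length. Thus $M_{-1}\subset a^{-1}R\neq N_{-1}$. A power
of $\mm$ that multiplies $N_0$ into $R$ multiplies $N_0:I$ into $R:I$, so
$T_{-1}$ has finite length.

(c) Let $q>0$. By Lemma~\ref{koszul}(a), $A^q_j$ is finite dimensional. For
$t\gg0$, Serre vanishing and the Leray spectral sequence therefore give
$$
\rH^0\big((R^q\pi_*\cI^j)(t)\big)=\rH^q(P,\cI^j(t))=0 .
$$
So $R^q\pi_*\cI^j=0$. By (a) and (b), $M_j$ agrees with $N_j$ in high degrees,
so its associated sheaf is $\pi_*\cI^j$. Hence this sheaf and its twists have
the same cohomology as $\cI^j$ and its twists. The usual comparison of local
cohomology with sheaf cohomology gives (c).
\end{proof}

\begin{proof}[Proof of Theorems~\ref{ring} and~\ref{powers}]
Theorem~\ref{powers}(a) is contained in Proposition~\ref{compare}(a).
Theorem~\ref{ring}(d) is treated in Section~\ref{reg}.

\medskip\noindent\emph{Dimension and canonical module.}
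By Proposition~\ref{compare}(c) and \eqref{serre}, we have $\rH^p_\mm(R)=0$ for
$p>d$, and
$$
\rH^d_\mm(R)^\vee\cong N_c(2c-4)=M_c(2c-4)\neq0 ,
$$
where the equality holds by Proposition~\ref{compare}(a),(b). Thus $\dim R=d$
and $\omega_R\cong M_c(2c-4)$. As $IR$ contains the nonzerodivisor $a$, the
residual intersection is geometric, and every $M_j$ is a faithful $R$-module,
of dimension $d$.

\medskip\noindent\emph{Small values of $i$.}
Let $i\leq g-1$. From $IK_i\subset J_i$ we get $\codim J_i\geq i$. So $J_i$ is
a complete intersection, no associated prime of $J_i$ contains $I$, and
$K_i=J_i$. If $i\leq g-2$, then $IR$ has grade $g-i\geq2$, so $M_j=R$ for all
$j\leq0$. This completes Theorem~\ref{ring}(c). Still for $i\leq g-2$, the
sequence
$$
0\to IR\to R\to S/I\to0
$$
shows that $\rH^p_\mm(M_1)\neq0$ exactly for $p=n+2$ and $p=d$. This proves
Theorem~\ref{powers}(c),(e) when $j\leq1$ and $i\leq g-2$.

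\medskip\noindent\emph{Depths.}
Proposition~\ref{compare}, Lemma~\ref{koszul}(a) and \eqref{split} combine to
give the following isomorphism of graded vector spaces, for $j\geq-1$ and
$p<d$:
\begin{equation}\label{formula}
\rH^p_\mm(M_j)\cong\big(A^{d-p}_{c-j}\big)^\vee(4-2c)\ \oplus\
\begin{cases}T_j&\text{if }p=d-3,\\0&\text{otherwise.}\end{cases}
\end{equation}
Recall that $T_j\neq0$ exactly when $j\leq c-2=i-g-1$, and that the first
summand vanishes for $p<4$.

Suppose $j\geq2$. Then $\rH^4_\mm(M_j)\neq0$. This is clear if $d=4$. If $d>4$,
it holds because the weight $(c-2,c-2)$ contributes $\rH^e(Y,\omega_Y)\neq0$ to
$A^e_{c-j}$. So the depth of $M_j$ is $\min\{d-3,4\}$ if $T_j\neq0$, and is $4$
otherwise. These are the last two lines of Theorem~\ref{powers}(e).

Suppose $j\leq c+1$, so that $c-j\geq-1$. By Lemma~\ref{koszul}(a), the first
summand in \eqref{formula} vanishes for $p\neq4$. For $p=4<d$ it is a shift of
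$T_{c-j}^\vee$. Thus $\rH^p_\mm(M_j)$ has finite length for all $p<d$, and local
duality gives Theorem~\ref{powers}(b). If moreover $j\leq1$, then $T_{c-j}=0$.
So the only local cohomology of $M_j$ that can be nonzero below $d$ is
\begin{equation}\label{only}
\rH^{d-3}_\mm(M_j)=T_j ,
\end{equation}
and the depth is $d-3$ for $j\leq i-g-1$ and $d$ otherwise. This applies to all
$j\leq1$ when $i\geq g-1$. Noting that $d=n+2$ for $i=g-1$, we have completed
Theorem~\ref{powers}(c),(e).

The case $j=0$, together with the discussion of small $i$, gives
Theorem~\ref{ring}(a) apart from its last sentence. If $i=g+1$, then $c=2$ and
$T_0$ is concentrated in degree $0$. It is therefore annihilated by $\mm$, and
$R$ is Buchsbaum.

\medskip\noindent\emph{Duality.}
Under the hypotheses of Theorem~\ref{powers}(d), both $j$ and $c-j$ are at
least $-1$, and $M_j=N_j$ by Proposition~\ref{compare}(a),(b). So $M_j$ has
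depth at least $2$, and it satisfies $S_2$ by Theorem~\ref{powers}(b). By
Proposition~\ref{compare}(c), the asserted duality of local cohomology is
\eqref{serre} with $q=p-1$. Finally, adjunction and the right exactness of
$\rH^d_\mm$ on $R$-modules give
\begin{align*}
\Hom_R(M_{c-j},\omega_R)&=\big(M_{c-j}\otimes_R\rH^d_\mm(R)\big)^\vee\\
&=\rH^d_\mm(M_{c-j})^\vee=\rH^{d-1}_*(\cI^{c-j})^\vee .
\end{align*}
Under these identifications, multiplication by $u\in N_j$ becomes the
functional $m\otimes\eta\mapsto{\rm tr}(um\eta)$, where
${\rm tr}\colon\rH^{d-1}(P,\omega_P)\to k$ is the trace. So the map
$M_j(2c-4)\to\Hom_R(M_{c-j},\omega_R)$ induced by multiplication is the
isomorphism \eqref{serre} with $q=0$.

\medskip\noindent\emph{The quotients $R/IR$ and $(IR)^{-1}/R$.}
Let $g+1\leq i\leq\ell-2$. At an associated prime $\mathfrak p$ of $R/IR$ we
have $\depth R_{\mathfrak p}\geq1$, hence $\depth(IR)_{\mathfrak p}=1$. Since
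$IR$ is faithful and satisfies $S_2$, the prime $\mathfrak p$ has codimension
$1$. Next, the modules $M_1\subset M_0\subset M_{-1}$ have depth at least
$d-3=\depth R$. By \eqref{only}, the maps they induce on $\rH^{d-3}_\mm$ are
the inclusions $A^e_1\subset A^e_0\subset A^e_{-1}$. The long exact sequences
of local cohomology now show that $M_0/M_1$ and $M_{-1}/M_0$ have depth at
least $d-3$. This is Theorem~\ref{ring}(b).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{koszul}]
The Koszul complex of $\bar a_1,\dots,\bar a_i$ resolves $\cO_Y$. Tensoring it
with $S_\lambda Q$ gives a spectral sequence
$$
E_1^{-s,r}=\rH^r(G,S_{\lambda-(s,s)}Q)^{\oplus\binom is}
\ \Longrightarrow\ \rH^{r-s}(Y,S_\lambda Q),\qquad 0\leq s\leq i .
$$
Consider a nonzero term with $r>0$, and let $q=r-s$ be its total degree. In the
first case of \eqref{bott} we have $r=n-2$ and $s\geq n-1+\lambda_2$. In the
second we have $r=2n-4$ and $\lambda_1\leq s-n$. Since $s\leq i$, it follows
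that
\begin{equation}\label{alt}
q\leq-1-\lambda_2,\qquad\text{or else}\qquad
q\geq e\ \text{ and }\ \lambda_1\leq c-2 .
\end{equation}

For $q>0$ the first alternative is impossible, which proves (a), as
$\dim Y=e$. In the cases where (b) asserts surjectivity, \eqref{alt} shows that
$E_1^{0,0}$ is the only term of total degree $0$, so it maps onto
$\rH^0(Y,S_\lambda Q)$. If $\lambda_2\geq1$, then \eqref{alt} shows that
$E_1^{-1,0}$ is the only term of total degree $-1$. Its image in $E_1^{0,0}$ is
then the kernel of $\phi_\lambda$, which proves (c).

In (d) the terms of the Koszul complex are sums of copies of $L^{i-n-s}$. By
\eqref{bott}, the only nonzero term with $r>0$ is
$E_1^{-i,2n-4}=\rH^{2n-4}(G,\omega_G)=k$. It lies in the leftmost column and has
total degree $e=0$, and there are no terms of positive total degree. So it
survives, and it is the cokernel of $\phi_\lambda$.
\end{proof}

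\section{The regularity of $R_i$}\label{reg}

The value $\reg R=i-3$ is stated in \cite[Theorem 1.1(d)]{EU} for
$i=g+1\geq5$, and is conjectured in \cite[Conjecture following
Theorem 1.1]{EU} for all $i\geq g+1\geq5$. It can be read off from the degrees
found above, for every $n\geq4$.

\begin{proof}[Proof of Theorem~\ref{ring}(d)]
For $i\leq g-1$ the ideal $K_i$ is generated by a regular sequence of $i$
quadrics, so $\reg R=i$. For $i\geq g$ we use
$$
\reg R=\max\{p+t\mid\rH^p_\mm(R)_t\neq0\}.
$$
The module $\omega_R=M_c(2c-4)$ is generated in degree $4$, so $\rH^d_\mm(R)$
contributes $d-4=2n-4-i$ to the maximum. When $i=g$ there is no other
contribution, and this number is $i-2$. When $i\geq g+1=n$, the only other
contribution comes from $\rH^{d-3}_\mm(R)=T_0$. By
Proposition~\ref{compare}(b) it is
$$
(d-3)+(2c-4)=i-3,
$$
which is greater than $2n-4-i$.
\end{proof}

\end{document}
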